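# The leading error of the multiconfigurational Hartree wavefunction for harmonically trapped bosons with contact interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the ground state of the multiconfigurational time-dependent Hartree (MCTDH) method with $M$ self-consistent orbitals approaches the exact ground state of $N$ bosons in a one-dimensional harmonic trap. The result holds for every $N\ge2$ and every finite, nonzero contact coupling $g$. We prove that, to order $1/M$, the truncation changes expectation values as would the local increase of the coupling
$$g\to g+\frac{g^2}{\pi^2M}\,\frac{\int\sqrt P}{\sqrt{P(x)}},$$
where $P$ is the exact density of pairs at contact. This gives the leading error of density matrices, correlation functions and the energy. We also prove that MCTDH overestimates the fragmentation for all large $M$, both for two bosons at any repulsion and for any $N$ at weak repulsion.

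## 1. Introduction

MCTDH optimizes a set of $M$ orbitals together with the many-body coefficients [1]. Its reliability for contact interactions has been debated [2]. Gwak, Marchukov and Fischer [3] tested it numerically against the two-boson solution of Busch et al. [4], with $M\le33$. They fitted the energy error by an exponential, found that the fragmentation comes out too large, and expected similar deviations in the correlations for more particles.

Analytical work has mostly concerned the energy in a fixed basis. There the error scales as $M^{-1/2}$ for oscillator functions [5] and as $M^{-1}$ for plane waves [6]. Ernst et al. [7] described truncation by a rescaled, spatially constant coupling. This is exact for two particles on a ring and empirical in a trap. Position-dependent measures of basis incompleteness are used in density-functional corrections [8].

For Coulomb systems, multiconfiguration energies are known to converge [9], and a power law for natural-orbital truncation has been derived [10]. The cusp is also known to fix the eigenvalue asymptotics of the exact density matrix and kinetic energy density operator [11].

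To our knowledge, the error of the *self-consistent state* has not been determined. It does not follow from the energy: an energy error of order $1/M$ bounds the error of other observables only by $M^{-1/2}$, and gives no sign. Below we obtain the leading term of that error with its coefficient.

## 2. Analytical properties of the exact solution

In oscillator units,
$$H=H_0+g\sum_{i<j}\delta_{ij},\qquad H_0=\sum_{j=1}^Nh_j,\qquad h=\tfrac12(-\partial_x^2+x^2),$$
where $\delta_{ij}=\delta(x_i-x_j)$. We fix $N\ge2$ and $g\ne0$, and constants may depend on both. Sesquilinear forms are written $H[z,z']$. We put $\|z\|_*^2=H_0[z,z]$, $\|u\|_h^2=h[u,u]$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The trace inequality
$$\int\delta_{ij}|z|^2\lesssim\|z\|\,\|z\|_* \tag{1}$$
shows that $H$ has the form domain of $H_0$ and compact resolvent.

Let $\Psi>0$ be the normalized ground state and $E$ its energy. Let $G$ equal $(H-E)^{-1}$ on $\Psi^\perp$, with $G\Psi=0$. Since the center of mass separates, $e^{|X|^2/2}\Psi(X)$ is invariant under a common translation of all particles. Define
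$$P(x)=\binom N2\int\Psi(x,x,Y)^2\,dY,\qquad I=\int\sqrt P,\qquad W=\frac{g^2I}{\pi^2}\sum_{i<j}\frac{\delta_{ij}}{\sqrt{P(x_i)}}. \tag{2}$$

**Cusps.** Call a function *rapid* in a space if its product with every polynomial lies in that space. Let $\mathcal C$ consist of the functions $z$, rapid in $H^1$, for which
$$\partial_i^2z=\sum_{j\ne i}b_{ij}\delta_{ij}+r_i. \tag{3}$$
Here $b_{ij}=b_{ji}$ is rapid in $H^1$ of the hyperplane $x_i=x_j$, and $r_i$ is rapid in $L^2$.

Put $\theta(r)=\exp(-\tfrac g2e^{-|r|})$ and $\mathcal J=\prod_{i<j}\theta(x_i-x_j)$. As in the transcorrelated method [6], $\mathcal J^{-1}H\mathcal J-H_0$ is a first-order operator with bounded coefficients. Hence $D(H)=\mathcal JD(H_0)$.

Now use the identity
$$(H-E)[az,az]=\operatorname{Re}\langle a^2z,(H-E)z\rangle+\tfrac12\|z\nabla a\|^2$$
with truncated polynomial or exponential weights $a$. The trap dominates the last term at infinity. Elliptic regularity then gives two facts.

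* If $z=\Psi$, or $z=G\xi$ with $\xi$ rapid in $L^2$, then $\mathcal J^{-1}z$ is rapid in $H^2$. Thus $z\in\mathcal C$ with $b_{ij}=gz$, and $\partial_i\partial_jz+gz\delta_{ij}$ is rapid in $L^2$ for $i\neq j$.
* $\mathcal J^{-1}\Psi$ is $C^1$. It and its gradient decay faster than any exponential.

**Cells.** Choose $0\le\zeta\in C_c^\infty(-1,1)$ whose integer translates sum to one. Choose $\omega\in C_c^\infty(-2,2)$ equal to one on $[-1,1]$. For $\mathbf l\in\mathbb Z^N$, put $\zeta_{\mathbf l}=\prod_j\zeta(x_j-l_j)$, and define $\omega_{\mathbf l}$ likewise.

For $z\in\mathcal C$, let $F_{\mathbf l}$ be the $2\pi$-periodization of $\zeta_{\mathbf l}z$. On the torus,
$$z=\sum_{\mathbf l}\omega_{\mathbf l}F_{\mathbf l},\qquad F_{\mathbf l}=(1-\Delta)^{-1}\Big(r+\sum_{i<j}\beta_{ij}\delta_{ij}\Big). \tag{4}$$
Here $\beta_{ij}$ is the periodization of $-2\zeta_{\mathbf l}b_{ij}$. The norms $\|r\|$ and $\|\beta_{ij}\|_{H^1}$ decay faster than any power of $\mathbf l$. Since $\beta_{ij}=0$ unless $|l_i-l_j|\le1$, periodic copies of the hyperplanes never contribute on the support of $\omega_{\mathbf l}$.

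For $k=1,2,4,\dots$, the *shell* $F^{(k)}$ consists of the Fourier modes with $k/2<|\mathbf n|_\infty\le k$. The zero mode is included in $F^{(1)}$. The function $\omega_{\mathbf l}F^{(k)}$ uses $O(k)$ orbitals. Each Fourier coefficient of $\beta_{ij}$ enters $O(k)$ modes of the shell, so
$$\|\omega_{\mathbf l}F^{(k)}\|_*\lesssim\langle\mathbf l\rangle\Big(k^{-1}\|r\|+k^{-1/2}\sum\|\beta_{ij}\|\Big). \tag{5}$$

## 3. The MCTDH method

A symmetric function has *rank* at most $M$ if it lies in $V^{\otimes N}$ for some $M$-dimensional orbital space $V$. The MCTDH ground state $\Psi_M$ is any normalized minimizer of the energy among such functions. Minimizers exist because the form domain embeds compactly in $L^2$ and the rank condition is closed.

Denote the minimum by $E_M$ and the orbital space by $V_M$. Fix the phase by $\langle\Psi,\Psi_M\rangle\ge0$.

**Theorem 1.** *For every symmetric $\xi$ that is rapid in $L^2$,*
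$$\lim_{M\to\infty}M\langle\xi,\Psi_M-\Psi\rangle=-\langle G\xi,W\Psi\rangle. \tag{6}$$
*Moreover, $\|\Psi_M-\Psi\|^2=o(1/M)$ and*
$$\lim_{M\to\infty}M(E_M-E)=\langle\Psi,W\Psi\rangle=\frac{g^2I^2}{\pi^2}. \tag{7}$$
*Consequently, every bounded bosonic observable $O$ with $O\Psi$ rapid satisfies*
$$\langle\Psi_M,O\Psi_M\rangle=\langle\Psi,O\Psi\rangle-\frac2M\operatorname{Re}\langle GO\Psi,W\Psi\rangle+o(1/M). \tag{8}$$

These are the formulas of first-order perturbation theory for $H+W/M$. Although $P^{-1/2}$ is unbounded, they are finite, because Cauchy–Schwarz and the trace inequality give
$$|\langle z,W\Psi\rangle|\lesssim\int\|z(x,x,\cdot)\|\,dx\lesssim\|H_0\mathcal J^{-1}z\| \tag{9}$$
for symmetric $z\in D(H)$.

Sections 4 and 5 prove the theorem. They study the error and the residual,
$$\eta=\Psi-\Psi_M,\qquad\mathcal R_M(z)=(H-E_M)[z,\Psi_M].$$
Test functions $z$ need not be symmetric, since symmetrization leaves $\mathcal R_M(z)$ unchanged. The residual vanishes on $V_M^{\otimes N}$, and
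$$\mathcal R_M(z)=-(H-E)[z,\eta]-(E_M-E)\langle z,\Psi_M\rangle. \tag{10}$$

## 4. Convergence of the ground state energy

### 4.1 Best approximation of a cusp

For symmetric $z\in\mathcal C$, let $\|b(x)\|$ be the $L^2(dY)$ norm of $b_{12}(x,x,Y)$, and set
$$\mathcal E(z)=\frac1{\pi^2}\binom N2\Big(\int\|b(x)\|\,dx\Big)^2.$$
In particular $\mathcal E(\Psi)=g^2I^2/\pi^2$.

**Lemma 1.** *(a) If $z\in\mathcal C$ is symmetric and $\Phi_M$ has rank at most $M$, then $\liminf M\|z-\Phi_M\|_*^2\ge\mathcal E(z)$.*

*(b) $\limsup M(E_M-E)\le\mathcal E(\Psi)$.*

*Proof of (a).* This is a one-dimensional version of the idea in [11]. We use Weyl's law, which follows from Dirichlet–Neumann bracketing: for continuous $0\le\varrho\lesssim\langle x\rangle^{-4}$, the $n$th eigenvalue of $h^{-1/2}\varrho h^{-1/2}$ is
$$\frac{2}{\pi^2n^2}\Big(\int\sqrt\varrho\Big)^2+o(n^{-2}).$$

Regard $z$ as an operator from $L^2(\mathbb R^{N-1})$ to $L^2(\mathbb R)$. By (3), $hz$ equals $-\frac12\sum_{j\ge2}T_j$ plus a rapid $L^2$ kernel, where $T_j$ has kernel $b_{1j}\delta_{1j}$.

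The operator $T_jT_j^*$ is multiplication by $\|b(x)\|^2$. For $i\ne j$, the kernel of $T_iT_j^*$ is bounded by $B(x,x')B(x',x)$, where $B(x,x')=\|b_{12}(x,x,x',\cdot)\|$ is rapid in $H^1(\mathbb R^2)\subset L^4$. Therefore
$$(hz)(hz)^*=\tfrac{N-1}4\|b(x)\|^2+\langle x\rangle^{-2}S\langle x\rangle^{-2},$$
with $S$ Hilbert–Schmidt.

By Weyl's law, $\langle x\rangle^{-2}h^{-1/2}$ has singular values $O(1/n)$. Placed between two factors $h^{-1/2}$, the last term thus has singular values $o(n^{-2})$. Ky Fan's inequalities give $Nn^2s_n(h^{1/2}z)^2\to\mathcal E(z)$, where $s_n$ denotes singular values. The claim follows from Schmidt's approximation theorem:
$$\|z-\Phi_M\|_*^2\ge N\sum_{n>M}s_n(h^{1/2}z)^2.$$

*Proof of (b).* Fix $\varepsilon>0$ and put $z=\sum_{|\mathbf l|_\infty\le L}\zeta_{\mathbf l}\Psi$. In each remaining cell, keep only the shells $k\le\varepsilon M\langle\mathbf l\rangle^{-N-1}$. By (5), this approximates $\Psi-z$ with $O(\varepsilon M)$ orbitals and error at most $\varepsilon M^{-1/2}$, if $L$ is large.

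Take an interval containing the support of $z$ in each variable in its interior. Map it onto $[-\pi,\pi]$ by $t(x)$, with $t'=2\pi p$, where $p>0$ is smooth and $\int p=1$. In these variables $z$ has the form of $F_{\mathbf l}$ in (4), with $\beta_{ij}=-2gz/t'$.

Let $S_K$ be the Fourier truncation to $|\mathbf n|_\infty\le K$. We claim that, weakly as measures,
$$K\,|\partial_{t_i}(z-S_Kz)|^2\to\frac1{4\pi}\sum_{j\ne i}|\beta_{ij}|^2\,\delta(t_i-t_j). \tag{11}$$
By the shell estimate, both sides depend continuously on $(r,\beta)\in L^2$, uniformly in $K$. It suffices to take trigonometric polynomials. For these,
$$z-S_Kz=\sum_{i<j}\beta_{ij}\,\sigma_K(t_i-t_j)+O_{H^1}(1/K),\qquad\sigma_K(t)=\sum_{|n|>K}\frac{e^{int}}{4\pi n^2}.$$
Now $K\|\sigma_K'\|^2\to1/4\pi$ and $|\sigma_K'(t)|\lesssim1/(K|t|)$ on $[-\pi,\pi]$. Hence $K|\sigma_K'|^2\to\delta/4\pi$. Also $\|\sigma_K'\|_{L^1}=o(K^{-1/2})$, which removes the cross terms between different pairs. This proves (11).

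Multiply $S_Kz$ by a product of identical one-body cutoffs, supported inside the interval and equal to one on the support of $z$. The result $z_K$ has rank at most $2K+1$, and $\|z-z_K\|=O(K^{-3/2})$. By (11) and $0\le z\le\Psi$,
$$\limsup\,2K\|z-z_K\|_*^2\le\frac{g^2}{\pi^2}\int\frac Pp.$$
By (1), the same bound holds for the form $H-E$.

Choose $p$ nearly proportional to $\sqrt P$, and add the symmetrized approximation of $\Psi-z$ to obtain a trial state $\Phi$. Since $(H-E)[\Phi,\Phi]=(H-E)[\Psi-\Phi,\Psi-\Phi]$, letting $\varepsilon\to0$ proves (b). ∎

The spectral gap and (b) imply
$$\|\eta\|_*^2\lesssim1/M. \tag{12}$$

### 4.2 What the orbitals resolve

Let $e_n=\omega(x-l)e^{inx}$. Let $\Pi_k$ be the projection onto $V_M$ that is orthogonal for the form $h+k^2$. Below, $A$ denotes constants bounded by $e^{C\langle l\rangle^2}$, or by $e^{C\langle\mathbf l\rangle^2}$ in a cell $\mathbf l$.

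**Lemma 2.** *For $k\ge1$,*
$$\sum_{|n|\le k}\|(1-\Pi_k)e_n\|_{h+k^2}^2\le A\,(k^2+k^4/M). \tag{13}$$

*Proof.* Define
$$K(x,s)=\int_{[0,1]^{N-2}}\Psi(x,s,s+Y)\,m(s,Y)\,dY,\qquad m(s,Y)=\frac{\omega(s-l)}{g\,\Psi(s,s,s+Y)}.$$
By center-of-mass separation, the denominator is Gaussian in $s$. Thus $m$ and its first two $s$-derivatives are bounded by $A$. The cusp relations give
$$\partial_s^2K=\omega(x-l)\delta(x-s)+K_1,\qquad\partial_x\partial_sK=-\omega(x-l)\delta(x-s)+K_2,$$
with $\|\langle x\rangle K_1\|+\|K_2\|\le A$. The terms $\delta_{1j}$ with $j\ge3$ belong to $K_1$ and $K_2$, since the $Y$ integration makes them bounded and compactly supported.

Put $u_n=-n^2\int Ke^{ins}ds-e_n$. Integration by parts yields
$$u_n=\int K_1e^{ins}ds,\qquad u_n'=-in\int K_2e^{ins}ds-\omega'(x-l)e^{inx}.$$
Bessel's inequality gives $\sum_{|n|\le k}\|u_n\|^2_{h+k^2}\le Ak^2$.

Define $D$ like $K$, with the same $m$ but with $\eta$ in place of $\Psi$. Then $\int(K-D)e^{ins}ds\in V_M$. By Bessel's inequality and (12),
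$$\sum_{|n|\le k}\Big\|n^2\!\int De^{ins}ds\Big\|^2_{h+k^2}\lesssim k^4\big(\|h_x^{1/2}D\|^2+\|\partial_sD\|^2\big)\le Ak^4/M.\qquad∎$$

### 4.3 The gain from one more orbital

**Lemma 3.** *We have $E_{M-1}-E_M\lesssim M^{-2}$. If $z\in(V_M+U)^{\otimes N}$ with $\dim U\le k\le\infty$, then*
$$|\mathcal R_M(z)|\lesssim\frac{\sqrt{\min(k,M)}}M\,\|z\|_*. \tag{14}$$

*Proof.* Take $l=0$, $k=\lfloor\varepsilon M\rfloor$ and $e=\sum c_ne_n$, summed over $n\in4\mathbb Z\cap[k/2,k]$. These exponentials are orthogonal on $[-\pi/4,\pi/4]$. Hence $\|e\|\lesssim|c|$ and $\|e\|_h\gtrsim k|c|$.

Equation (13) is a Hilbert–Schmidt bound on the map $c\mapsto(1-\Pi_k)e$. On a subspace of dimension $\gtrsim k$ it gives
$$\|(1-\Pi_k)e\|^2_{h+k^2}\lesssim k^2(1/k+k/M)\,|c|^2.$$
For small fixed $\varepsilon$ and large $M$, $\Pi_ke$ therefore obeys the same two bounds as $e$. By min–max, the compression of $h$ to $V_M$ has at least $c_0M$ eigenvalues above $c_0M^2$, for some $c_0>0$.

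Let $V_>$ be the span of all eigenvectors above this threshold, and $\Pi_>$ the $h$-orthogonal projection onto it. For $v\in V_>$,
$$\|v\|\lesssim M^{-1}\|v\|_h,\qquad\|v\|_\infty\lesssim M^{-1/2}\|v\|_h.$$
Pairing $v$ with $h_1\Psi$ and using (3) gives $\|h^{1/2}\Pi_>\Psi\|^2\lesssim1/M$, where the operators act on the first variable. By (12), the same holds for $\Psi_M$.

Expand $\Psi_M$ in products of the eigenvectors $v_i$ of the compression. The form $H_0$ is diagonal in this basis. Let $\Phi_i$ be the sum of the terms containing $v_i$. Each term belongs to at most $N$ of the $\Phi_i$, and its $H_0$ energy is at most $N$ times its largest orbital energy. Thus
$$\sum_{v_i\in V_>}\|\Phi_i\|_*^2\le N^3\|h^{1/2}\Pi_>\Psi_M\|^2\lesssim1/M.$$
Some $i$ therefore has $\|\Phi_i\|_*^2\lesssim M^{-2}$. The function $\Psi_M-\Phi_i$ has rank at most $M-1$. Since $\mathcal R_M(\Phi_i)=0$, its $(H-E_M)$ form equals that of $\Phi_i$. This proves the first claim.

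It follows that $d=E_M-E_{M+k}\lesssim\min(k,M)/M^2$, with $E_\infty=E$. The form $H-E_{M+k}$ is nonnegative on the symmetric part of $(V_M+U)^{\otimes N}$. Cauchy–Schwarz for this form gives $|\mathcal R_M(z)|\lesssim(\sqrt d+d)\|z\|_*$. ∎

For a fixed product function $z$, (10) and (14) give $(H-E)[z,\eta]=O(1/M)$. Every weak limit of $\sqrt M\eta$ in the form domain is therefore a multiple of $\Psi$. It is zero, because $\langle\Psi,\eta\rangle=\|\eta\|^2/2=O(1/M)$. By compactness,
$$\|\eta\|^2=o(1/M). \tag{15}$$
Then (1) yields $E_M-E=\|\eta\|_*^2+o(1/M)$. Lemma 1 now proves (7), together with
$$M\|\eta\|_*^2\to\mathcal E(\Psi). \tag{16}$$

## 5. Density matrix

### 5.1 No natural orbital is empty

The self-consistent orbitals might miss a function that the exact state does not occupy. We first exclude this.

**Lemma 4.** *Every $v$ with $\|v\|_h<\infty$ satisfies $\operatorname{dist}_h(v,V_M)\to0$. Consequently, $M\mathcal R_M(z)\to0$ for every finite sum $z$ of products of such functions.*

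*Proof.* By (12), the first claim holds for $v=\int\Psi(\cdot,Y)\xi(Y)dY$ with $\xi\in L^2$. Suppose these functions are not dense. Then some nonzero $u$ in the dual of the form domain satisfies
$$\int u(x)\Psi(x,Y)\,dx=0. \tag{17}$$
By center-of-mass separation, $e^{sx}u(x-s)$ also satisfies (17). Average over $s$ with a narrow smooth bump. We may then assume that $u\ne0$ is smooth, with all derivatives growing at most exponentially.

For $N=2$ we use a Fourier argument like that of [12]. Write $\Psi=e^{-(x^2+y^2)/2}U(x-y)$. The function $U$ is polynomially bounded [4] and satisfies
$$-U''+rU'+gU(0)\delta=(E-1)U.$$
Its Fourier transform obeys
$$k^2\hat U-(k\hat U)'-(E-1)\hat U=-gU(0)\ne0.$$
So $\hat U$ is smooth for $k\ne0$ and vanishes on no interval. Equation (17) says that $(e^{-x^2/2}u)*U=0$, which forces $u=0$.

For $N\ge3$, integrate the Schrödinger equation against $u(x_1)$. By (17), only two terms survive:
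$$\int(hu)(x)\Psi(x,Y)\,dx+g\sum_{j\ge2}u(x_j)\Psi(x_j,Y)=0,\qquad Y=(x_2,\dots,x_N).$$
Divide by $\prod_{2\le i<j}\theta(x_i-x_j)$. Consider a point where $x_2=x_3=y$ and no other coordinates coincide.

Near this point, the integral and the terms $j\ge4$ are $C^1$. The terms $j=2,3$ add up to $\theta(x_2-x_3)$ times a $C^1$ function, whose value at the point is a nonzero multiple of $u(y)$. Since $\theta$ has a kink, $u(y)=0$. As $y$ is arbitrary, this is again a contradiction.

For the last claim, subtract from each product the product of its projections onto $V_M$. The difference tends to zero in $\|\cdot\|_*$, and (14) applies with $k=N$. ∎

### 5.2 A uniform bound in Fourier space

**Lemma 5.** *For $F=(1-\Delta)^{-1}(r+\beta\delta_{12})$,*
$$M|\mathcal R_M(\omega_{\mathbf l}F)|\lesssim\langle\mathbf l\rangle^3\big(\|r\|+\|\beta\|_{H^1}\big).$$

*Proof.* For the $r$ term, (5) and (14) give a summable series over shells. For the $\beta$ term they give
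$$M|\mathcal R_M(\omega_{\mathbf l}F^{(k)})|\lesssim\langle\mathbf l\rangle\,\|\beta\|\min\big(1,\sqrt{M/k}\big). \tag{18}$$
Summing (18) would lose a factor $\log M$. We remove it with Lemma 2.

First take one mode, $\beta=e^{i(qx_2+\mathbf p\cdot Y)}$. A nonempty shell has $|\mathbf p|_\infty\le k$ and the form
$$\omega_{\mathbf l}F^{(k)}=C_k\otimes u,\qquad C_k=\sum_na_n\,e_n\otimes e_{q-n}.$$
Here $|n|,|q-n|\le k$ and $|a_n|\lesssim k^{-2}$. The two factors are centered at $l_1$ and $l_2$, and $u$ is a product of $N-2$ functions independent of $k$.

Put $C_k'=(\Pi_k\otimes\Pi_k)C_k$. This projection is orthogonal for the form
$$k^{-2}(h+k^2)\otimes(h+k^2)\ge h_1+h_2+k^2.$$
In that norm, the error is at most the sum of the errors from projecting one factor at a time. For the projected factor use (13). For the other use
$$\Big\|\sum_{|n|\le k}c_ne_n\Big\|^2_{h+k^2}\le Ak^2\sum|c_n|^2,$$
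which also holds for vector coefficients. This gives
$$\|(C_k-C_k')\otimes u\|_*\le A(k^{-1}+M^{-1/2}),\qquad\|C_k'\otimes u\|_*\le Ak^{-1/2}. \tag{19}$$
The first function needs $O(k)$ orbitals outside $V_M$, and the second at most $N-2$. By (14),
$$M|\mathcal R_M(\omega_{\mathbf l}F^{(k)})|\le A\big(k^{-1/2}+\sqrt{k/M}\big). \tag{20}$$

If $\beta$ has degree at most $\kappa$, then (20) holds with an extra factor $C\kappa^N\|\beta\|$. The minimum of this bound and (18), summed over dyadic $k$, is
$$\lesssim\langle\mathbf l\rangle\big(\langle\mathbf l\rangle^2+\log\kappa\big)\|\beta\|.$$
A general $\beta$ splits into dyadic pieces of degree $\kappa$ and norm $\lesssim\kappa^{-1}\|\beta\|_{H^1}$. Summing over $\kappa$ finishes the proof. ∎

### 5.3 The limiting residual

For $z\in\mathcal C$, define
$$\mathcal L(z)=\frac{gI}{\pi^2}\sum_{i<j}\int\overline{b_{ij}}\,\frac{\Psi\,\delta_{ij}}{\sqrt{P(x_i)}}\,dX.$$
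This equals $\langle z,W\Psi\rangle$ whenever $b_{ij}=gz$.

**Lemma 6.** *$M\mathcal R_M(z)\to-\mathcal L(z)$ for every $z\in\mathcal C$.*

*Proof.* In each cell, $|\mathcal L|\lesssim\sum\|\beta_{ij}\|$. By (4), Lemma 5 and density, it suffices to treat one cell and one Fourier mode of $r$ or $\beta$. Lemma 4 settles the $r$ modes.

So let $z=\omega_{\mathbf l}(1-\Delta)^{-1}(\beta\delta_{12})$, with $\beta$ a single mode and $|l_1-l_2|\le1$. Its Fourier coefficients show that $z\in\mathcal C$, with $b_{12}=-\omega_{\mathbf l}\beta/2$ and all other $b_{ij}=0$. Constants may now depend on $z$. For small $\varepsilon$, put
$$z_M=\sum_{k\le\varepsilon M}C_k\otimes u+\sum_{\varepsilon M<k\le M}C_k'\otimes u,\qquad y=z-z_M.$$
In the first sum, use Lemma 4 for each fixed $k$ and (20) for the remaining shells. In the second, use (14) and (19). The result is
$$\limsup M|\mathcal R_M(z_M)|\lesssim\sqrt\varepsilon. \tag{21}$$
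By (5) and (19), $\limsup\sqrt M\|y\|_*\lesssim\log(1/\varepsilon)$. Equations (1), (10) and (15) then give
$$M\mathcal R_M(y)=-MH_0[y,\eta]+o(1). \tag{22}$$

We evaluate this term by differentiating the sharp lower bound, in the spirit of Griffiths' argument [13]. Let the superscript $s$ denote symmetrization. For $t\in\mathbb C$, the function $\Psi_M+tz_M^s$ has rank at most $(1+C\varepsilon)M$. It differs from $\Psi+tz^s$ by $\eta+ty^s$. Lemma 1(a) gives
$$\liminf M\|\eta+ty^s\|_*^2\ge\frac{\mathcal E(\Psi+tz^s)}{1+C\varepsilon}\ge\frac{\mathcal E(\Psi)+2\operatorname{Re}\bar t\mathcal L(z)}{1+C\varepsilon}.$$
The second step is the tangent inequality for the convex functional $\mathcal E$ at $b=g\Psi$.

Expand the square and use (16). The choices $t=\pm\sqrt\varepsilon$ and $t=\pm i\sqrt\varepsilon$ yield
$$\limsup\big|MH_0[y,\eta]-\mathcal L(z)\big|\lesssim\sqrt\varepsilon\,\log^2(1/\varepsilon).$$
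Combine this with (21) and (22), and let $\varepsilon\to0$. ∎

*Proof of Theorem 1.* Take $z=G\xi$. Then
$$\mathcal R_M(z)=\langle\xi,\Psi_M-\Psi\rangle+\tfrac12\langle\xi,\Psi\rangle\|\eta\|^2+(E_M-E)\langle z,\eta\rangle.$$
The last two terms are $o(1/M)$, so Lemma 6 proves (6). Equation (7) was proved in Section 4. Equation (8) follows from (15) and (6) with $\xi=O\Psi$. ∎

Equation (8) covers matrix elements of reduced density matrices of every order between rapid orbitals. It also covers all bounded functions of the positions, and all smooth bounded functions of the momenta with bounded derivatives.

## 6. Fragmentation measure

### 6.1 Definition

As in [3], the fragmentation is $f=1-n_0$, where $n_0$ is the largest eigenvalue of the single-particle density matrix normalized to unit trace. Let $f_M$ be its value in $\Psi_M$.

**Theorem 2.** *The limit $\Lambda_N(g)=\lim M(f_M-f)$ exists. With $\chi_n$ the oscillator eigenfunctions:*

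*(a) For every $N\ge2$, as $g\to0$,*
$$\Lambda_N(g)=\frac{(N-1)g^3}{2\pi^2}\sum_{n\ge1}\frac1{n^2}\int\chi_n^2\chi_0^2\,dx+o(g^3).$$

*(b) $\Lambda_2(g)>0$ for every $0<g<\infty$.*

The exact density matrix has a positive kernel. Hence $n_0$ is simple, and its natural orbital $\phi$ is positive, even and rapid. By (15), second-order corrections to $n_0$ are $o(1/M)$. Applying (8) to $O=N^{-1}\sum_j|\phi\rangle\langle\phi|_j$ proves that the limit exists, with
$$\Lambda_N(g)=2\langle GO\Psi,W\Psi\rangle. \tag{23}$$

### 6.2 Weak coupling

We prove (a). In first-order perturbation theory, single excitations are absorbed into $\phi$. Thus $\Psi=\phi^{\otimes N}+gD+O(g^2)$ in $L^2$, where
$$D=-\sum_{i<j}\sum_{m,n\ge1}\frac{\int\chi_m\chi_n\chi_0^2}{m+n}\,\chi_m(x_i)\chi_n(x_j)\prod_{k\ne i,j}\chi_0(x_k).$$
It follows that $O\Psi=\Psi-(2g/N)D+O(g^2)$.

The family $\mathcal J^{-1}H\mathcal J$ is analytic in $g$ on the fixed domain $D(H_0)$. Hence $g^{-1}\mathcal J^{-1}GO\Psi$ converges in $D(H_0)$ to $-(2/N)(H_0-N/2)^{-1}D$. By (9) and dominated convergence, we may replace $g^{-2}W\Psi$ in (23) by its limit
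$$\pi^{-2}\sum_{i<j}\delta_{ij}\prod_{k\ne i,j}\chi_0(x_k).$$
Only equal pairs with $m=n$ contribute, which gives (a). ∎

### 6.3 Two bosons at arbitrary repulsion

We prove (b). For $N=2$, $W\Psi$ is a positive multiple of $\delta_{12}$, and $O\Psi$ is a positive multiple of $\phi\otimes\phi$. We must show that $\langle\phi\otimes\phi,G\delta_{12}\rangle>0$. Note that $G\delta_{12}\in L^2$ by (9).

**The response.** Put $\lambda=E-1\in(0,1)$, $\gamma=\sqrt{2\pi}/g$, and
$$\alpha_j=4^{-j}\binom{2j}j,\qquad q_j=\frac\lambda{2j-\lambda},\qquad\tau=q_1,\qquad S(e)=\sum_{j\ge0}\frac{\alpha_j}{2j+e}=\frac{\sqrt\pi\,\Gamma(e/2)}{2\Gamma((e+1)/2)}.$$
Then $0<\tau<1$ and $\lambda(1+\tau)=2\tau$. For $j\ge1$, both $q_j\le\tau/j$ and $q_j\le\lambda/(2j-1)$ hold.

Use the basis $|J,j\rangle=(-1)^j\chi_{2J}(R)\chi_{2j}(r)$, where $R,r=(x_1\pm x_2)/\sqrt2$. In it, $\delta_{12}=\sum\sqrt{\alpha_J\alpha_j}\,|J,j\rangle$. The quantization condition [4] is $S(-\lambda)=-\gamma$, and $\Psi=\psi/\sqrt Z$ with
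$$\psi=-\sum_{j\ge0}\sqrt{\alpha_j}\,q_j|0,j\rangle,\qquad Z=1+\sum_{j\ge1}\alpha_jq_j^2\le1+\tfrac34\tau.$$

For each $J$, the interaction has rank one. Therefore $(H-E+\epsilon)^{-1}\delta_{12}$ has components
$$\frac{\gamma\sqrt{\alpha_J\alpha_j}}{(2J+2j-\lambda+\epsilon)\,[\gamma+S(2J-\lambda+\epsilon)]}.$$
Removing the pole at $J=0$ and letting $\epsilon\to0$ gives
$$\frac Z\gamma G\delta_{12}=\mu\psi+\sum_{\ell\ge1}\Xi_\ell,\qquad\Xi_\ell=q_\ell\sum_{J+j=\ell}\sqrt{\alpha_J\alpha_j}\;t_{J,j}|J,j\rangle. \tag{24}$$
Here $t_{0,j}=1+q_j$, and $t_{J,j}=Z/[\lambda\gamma+\lambda S(2J-\lambda)]$ for $J\ge1$. Orthogonality to $\psi$ fixes
$$\mu=\frac1Z\sum_{j\ge1}\alpha_jq_j^2(1+q_j)\ge\frac{\tau^2(1+\tau)}{2+1.5\tau}\ge(0.5+0.07\tau)\tau^2. \tag{25}$$
We show that this term dominates.

**Bounds on $\Xi_\ell$.** The series $1-\sqrt{1-x^2}=\sum_{j\ge1}\alpha_jx^{2j}/(2j-1)$ gives
$$\sum_{j\ge1}\frac{\alpha_j}{2j-1}=1,\qquad\sum_{j\ge1}\frac{\alpha_j}{(2j-1)^2}=\frac\pi2-1. \tag{26}$$
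Let $S_*=S(2-\lambda)=1+\sum_{j\ge1}\alpha_jq_j/(2j-1)$. Termwise comparison shows that $0\le S_*-Z\le(\pi/2-1)/4<1/7$.

The recursion $S(e+2)=eS(e)/(e+1)$ yields $\lambda\gamma=(1-\lambda)S_*$ and $S(2J-\lambda)\ge\alpha_{J-1}S_*$. With Wallis' inequality,
$$\tfrac78\le t_{1,0}\le1,\qquad t_{J,j}^2\le\alpha_{J-1}^{-2}\le\pi J\quad(J\ge1).$$
For $J+j=\ell$, the weights $\alpha_J\alpha_j$ sum to one, and $J$ has mean $\ell/2$. For $\ell\ge2$, we have $\alpha_\ell t_{0,\ell}^2\le2/3$, so
$$\|\Xi_\ell\|^2\le q_\ell^2\big(\tfrac23+\tfrac{\pi\ell}2\big)\le2\ell q_\ell^2.$$
Consequently,
$$\sum_{\ell\ge2}\frac{\|\Xi_\ell\|^2}{2\ell}\le\Big(\frac{\pi^2}8-1\Big)\lambda^2\le(0.484\lambda)^2. \tag{27}$$

**Bounds on the natural orbital.** In the basis $\chi_m\otimes\chi_n$, we have $\psi_{00}=1$ and
$$|\psi_{mn}|^2=\alpha_jq_j^2\,4^{-j}\binom{2j}m\qquad(m+n=2j).$$
The Schrödinger equation also gives
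$$\psi_{mn}=-\frac g{m+n-\lambda}\int\chi_m\chi_n\,\psi(x,x)\,dx.$$
By the Schur product theorem, the block $\psi'$ with $m,n\ge1$ is negative semidefinite.

Write $\phi\propto u=\chi_0+v$, where $v$ has only even components $m\ge2$. Since $\psi$ is a positive kernel, $u$ is its top eigenvector, with eigenvalue $s\ge\psi_{00}=1$. From $v=(s-\psi')^{-1}(\psi_{m0})_{m\ge1}$,
$$\|v\|^2\le\tau^2\sum_{j\ge1}\frac{\alpha_j4^{-j}}{j^2}\le(0.363\tau)^2.$$

Let $a^2=\sum_{m\ge4}m\,v_m^2$. Apply Cauchy–Schwarz to $sv_m=\psi_{m0}+\sum_n\psi_{mn}v_n$. Using $\sum_{m\text{ even}}m\binom{2j}m4^{-j}=j/2$, we obtain
$$a\le\lambda\Big(\sum_{j\ge2}\frac{2j\,\alpha_j4^{-j}}{(2j-1)^2}\Big)^{1/2}+\lambda\|v\|\Big(\frac12\sum_{j\ge3}\frac{j\alpha_j}{(2j-1)^2}\Big)^{1/2}.$$
The first series has successive ratios below $1/4$, and its square root is less than $0.109$. By (26), the second series equals $\pi/4-7/12$. Hence
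$$a\le0.109\lambda+0.318\lambda\|v\|\le0.116\,\lambda(1+\tau)=0.232\tau.$$

**The sign.** The $\ell=1$ term satisfies
$$|\langle u\otimes u,\Xi_1\rangle|=\frac{\tau|v_2|}{\sqrt2}\,|t_{0,1}-t_{1,0}|\le0.257\big(\tau+\tfrac18\big)\tau^2.$$
Weighted by $m+n$, the part of $u\otimes u$ with $m+n\ge4$ has squared norm at most
$$2a^2+2\|v\|^2\big(2\|v\|^2+a^2\big)\le0.108\tau^2+0.084\tau^4\le0.108\,\tau^2(1+\tau/3)^2.$$
Combine this with (27), $\lambda=2\tau/(1+\tau)$ and $(1+\tau/3)/(1+\tau)\le1-\tau/3$:
$$\sum_{\ell\ge2}|\langle u\otimes u,\Xi_\ell\rangle|\le0.32\,(1-\tau/3)\,\tau^2.$$
Finally, $\langle u\otimes u,\psi\rangle=s\|u\|^2\ge1$. Equations (24) and (25) give
$$\frac Z\gamma\langle u\otimes u,G\delta_{12}\rangle\ge(0.147-0.081\tau)\,\tau^2>0.$$
This proves (b). ∎

## 7. Conclusion

For two bosons with $g>0$, $I=\lambda\gamma/\sqrt Z$, and (7) becomes
$$E_M-E\sim\frac{2\lambda^2}{\pi ZM}.$$
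At $g=1$, $\lambda=0.30675$ and $Z\approx1.02$, so the leading relative error is about $0.045/M$. This is $2.2$‰ at $M=20$, where Ref. [3] reports $2.48$‰. Theorem 1 rules out both exponential convergence and a nonzero limiting error for the variational minimum.

Theorem 2 shows that the excess fragmentation seen in [3] is intrinsic to the method. It persists for every particle number at weak repulsion and changes sign at weak attraction. Equation (8) also justifies a simple remedy: for every observable it covers, and for the fragmentation, the extrapolation $2\langle O\rangle_{2M}-\langle O\rangle_M$ has error $o(1/M)$.

The results concern global minimizers at fixed $N$ and finite $g$. We have not proved uniformity in these parameters, a pointwise sign for the error in the correlation dip, or a statement about real-time evolution.
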